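# Solvable extensions of function fields that are not large

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A field $E$ is *large* if every smooth $E$-curve with an $E$-point has infinitely many of them. This is the hypothesis under which Kollár finds rational curves that carry the fundamental group of an open subset of a rationally connected variety [Kol00, 1.2–1.3], [Kol03]. It is also the hypothesis of the theorems of Pop and Colliot-Thélène on Galois covers of the line [Pop96], [CT00].

One would like to apply these results to infinite Galois extensions of global fields. It is not known whether $\mathbb Q^{\rm ab}$ or $\mathbb Q^{\rm solv}$ is large; see [BSF13]. The purpose of this note is to show that, in characteristic $p$, many of the analogous extensions of function fields are not large.

The usual way to show that an infinite extension is not large is to bound a Mordell–Weil rank, as in [FP10]. Such bounds tend to require control of the ramification. The extensions below may ramify at every place, and their wild part may have infinite derived length.

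The main result is the following.

**Theorem 1.1.** *Let $k$ be an algebraically closed field of characteristic $p>0$ and*
$$k(t)\subset E_0\subset E_1\subset\dots\subset E_n$$
*a tower of separable algebraic extensions. Assume that the ramification indices of the finite subextensions of $E_0/k(t)$ are bounded. Assume also that each $E_i/E_{i-1}$ is*

1. *Galois with pro-$p$ group, or*
2. *finite, or*
3. *abelian, with only finitely many primes dividing the degrees of its finite subextensions.*

*Then, for infinitely many powers $q$ of $p$, the origin is the only $E_n$-point of the smooth curve*
$$U_q:\quad x=tx^q+y^q.$$
*In particular, $E_n$ is not large.*

By a *function field* we mean a finitely generated extension, of positive transcendence degree, of an arbitrary ground field.

**Corollary 1.2.** *Let $K$ be a function field of characteristic $p$. The following fields are not large.*

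1. *The maximal pro-$p$ extension of $K$.*
2. *Any Galois extension of $K$ whose group has a finite subnormal series of closed subgroups with factors as in (1.1.1–3). An example is the maximal $m$-step solvable pro-$S$ extension, for a finite set of primes $S$.*
3. *The maximal pro-$p$ extension of the compositum of all extensions of $K$ of degree less than $p$.*

Proof. Algebraic extensions of large fields are large [Pop96, 1.2], so we may enlarge the fields in question. Choose an algebraically closed $k\subset\bar K$ such that $Kk$ is a function field in one variable over $k$. Then $Kk$ is finite and separable over some $k(t)$. The conditions (1.1.1–3) are preserved by taking composita with $k$. This gives (1) and (2), with $E_0=Kk$.

The compositum in (3) is Galois over $K$, of exponent dividing $(p-1)!$. Let $E_0$ be its compositum with $k$. The inertia groups of $E_0/Kk$ are tame, hence cyclic of order at most $(p-1)!$. Thus (1.1) applies. ∎

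In two or more variables one can allow all primes at once.

**Theorem 1.3.** *Let $K$ be a function field of characteristic $p$ and of transcendence degree at least $2$. Let $E/K$ be a Galois extension whose group has a normal Sylow pro-$p$ subgroup. Then $E$ is not large. In particular, the maximal pronilpotent extension of $K$ is not large.*

**Remark 1.4.** Johnson conjectures that a field is large if some prime divides the degree of none of its finite Galois extensions [Joh26]. By (1.2.1), it is not enough to assume that the field has no cyclic extension of that prime degree.

The curves $U_q$ are nontrivial forms of the additive group, of a kind that goes back to Rosenlicht [Ros57]. Finiteness results for the points of such curves over *global* fields are due to Oesterlé [Oes84, VI.3] and Voloch [Vol91]. The groups $A_\delta$ of Section 2 are modelled on an equation in [Oes84, VI.5]. What is added here is the use of their multiplication, which lets one pass through infinite extensions without any information about ramification.

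**Remark 1.5.** These results fall short of the main open questions. They say nothing about $\mathbb Q^{\rm ab}$ or about the full solvable closure of a function field. Our curves become rational after an inseparable extension, so the perfect closures of the above fields may still be large. Nor do I decide whether the conclusion of [Kol00, 1.2] can fail over a field that is not large.

## 2. A graded ring of algebraic functions

In Sections 2 and 3, $k$ is algebraically closed of characteristic $p$, $\Omega$ is a separable closure of $k(t)$, and $q$ is a power of $p$. All fields lie between $k(t)$ and $\Omega$.

**2.1.** If $F$ is such a field, then $1,t,\dots,t^{q-1}$ is a basis of $F$ over $F^q$. Thus every $\varphi\in\Omega$ has a unique expansion
$$\varphi=\sum_{j=0}^{q-1}t^j\,c_j(\varphi)^q,$$
and $c_j(F)\subset F$. The maps $c_j$ are additive and commute with $\operatorname{Gal}(\Omega/k(t))$. For $a\in k$ we have $c_j(a\varphi)=a^{1/q}c_j(\varphi)$.

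For $\delta\ge1$ set
$$A_\delta:=\{\varphi\in\Omega:\ \varphi-t^\delta\varphi^q\in\Omega^q+t\,\Omega^q+\dots+t^{\delta-1}\Omega^q\}.$$

**Lemma 2.2.**

1. *$A_\delta$ is an additive subgroup of $\Omega$, stable under $\operatorname{Gal}(\Omega/k(t))$.*
2. *$A_\delta\cdot A_{\delta'}\subset A_{\delta+\delta'}$.*
3. *If $\delta<q$ and $\varphi\in A_\delta$, then $c_\delta(\varphi)=\varphi$ and $c_j(\varphi)=0$ for $j>\delta$.*
4. *If $A_1\cap F=0$, then $U_q(F)=\{(0,0)\}$.*

Proof. Part (1) is clear. For (2), multiply the expansions
$$\varphi=t^\delta\varphi^q+\sum_{j<\delta}t^ja_j^q
\quad\text{and}\quad
\varphi'=t^{\delta'}\varphi'^q+\sum_{j<\delta'}t^jb_j^q.$$
One term of the product is $t^{\delta+\delta'}(\varphi\varphi')^q$. Every other term is a $q$-th power times a lower power of $t$.

Part (3) follows from the uniqueness in (2.1). Finally, if $(x,y)\in U_q(F)$ then $x\in A_1\cap F$, and $x=0$ forces $y=0$. ∎

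The next lemma is the only step in the proof of (1.1) that uses ramification.

**Lemma 2.3.** *Let $F/k(t)$ be finite, with all ramification indices at most $b$. If $b\delta<q-1$, then $A_\delta\cap F=0$.*

Proof. Let $0\ne\varphi\in A_\delta\cap F$, and let $w$ be a valuation of $F/k$ with value group $\mathbb Z$. Set $\tau=t-a$ if $w$ lies over $a\in k$, and $\tau=t$ if $w$ lies over $\infty$. Then $1\le|w(\tau)|\le b$.

Every element of $k$ is a $q$-th power. So, by (2.2.3), we can write
$$\varphi=\tau^\delta\varphi^q+\sum_{j<\delta}\tau^j\psi_j^q\qquad\text{with }\psi_j\in F.$$
A nonzero term containing $\tau^j$ has valuation congruent to $j\,w(\tau)$ modulo $q$. These residues are distinct for $0\le j\le\delta$, since $b\delta<q$. Hence $w(\varphi)$ is the minimum of the valuations of the terms. In particular $w(\varphi)\le\delta w(\tau)+q\,w(\varphi)$, that is,
$$w(\varphi)\ \ge\ -\frac{\delta\,w(\tau)}{q-1}.$$
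Over a finite point this gives $w(\varphi)>-1$, so $w(\varphi)\ge0$. Over $\infty$ it gives $w(\varphi)>0$. Thus the nonzero function $\varphi$ has a zero and no poles, which is impossible. ∎

## 3. Descent through infinite extensions

We show that a nonzero element of $A_\delta\cap F'$ produces a nonzero element of some $A_{\delta'}\cap F$. The ratio $\delta'/\delta$ depends only on the type of the extension $F'/F$.

**Lemma 3.1.** *Let $F'/F$ be Galois with pro-$p$ group. If $A_\delta\cap F'\ne0$, then $A_\delta\cap F\ne0$.*

Proof. The $F$-conjugates of a nonzero element span a finite, nonzero $\mathbb F_p$-subspace of $A_\delta\cap F'$. The Galois group acts on it through a finite $p$-group, so there is a nonzero fixed vector. ∎

**Lemma 3.2.** *Let $F'/F$ have finite degree $d$. If $A_\delta\cap F'\ne0$, then $A_{d\delta}\cap F\ne0$.*

Proof. Take the norm of a nonzero element and use (2.2.1–2). ∎

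For abelian extensions the norm is of no use, since the degree is unbounded. Instead we use a short multiplicative relation between a character and its Frobenius twists.

**Lemma 3.3.** *Let $S$ be a nonempty finite set of primes, with $p\notin S$. Then there are an integer $e\ge2$ and infinitely many powers $q$ of $p$ with the following property.*

$(*)$ *For every positive integer $N$ whose prime factors lie in $S$, there is a $j\ge0$ such that $q^j\equiv1-e\pmod N$.*

Proof. Choose a power $q_0>1$ of $p$ such that $q_0\equiv1\pmod{\ell^2}$ for every $\ell\in S$. Let $e$ be the largest divisor of $q_0-1$ whose prime factors lie in $S$. Set $\mathbb Z_S=\prod_{\ell\in S}\mathbb Z_\ell$.

The logarithm identifies $1+e\mathbb Z_S$ with $e\mathbb Z_S$, and it sends $q_0$ to $e$ times a unit. So, if $r\ge1$ is prime to every $\ell\in S$, then $q=q_0^r$ topologically generates $1+e\mathbb Z_S$. This group contains $1-e$. ∎

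**Lemma 3.4.** *Let $S,e,q$ satisfy $(*)$, and let $\delta<q$. Let $F'/F$ be an abelian extension with pro-$S$ Galois group. If $A_\delta\cap F'\neq0$, then $A_{e\delta}\cap F\ne0$.*

Proof. Pick $0\ne\varphi\in A_\delta\cap F'$. We may assume that $F'/F$ is finite, with group $G$. Let $M\subset F'$ be the $k$-span of the conjugates of $\varphi$. Since $G$ is abelian of order prime to $p$, there is a decomposition into eigenspaces
$$M=\bigoplus_{\chi:G\to k^*}M_\chi.$$

By (2.2.1) and (2.2.3),
$$c_\delta\Bigl(\sum_{\sigma\in G}a_\sigma\,\sigma\varphi\Bigr)=\sum_{\sigma\in G}a_\sigma^{1/q}\,\sigma\varphi\qquad(a_\sigma\in k).$$
So $c_\delta$ maps $M$ onto $M$. By (2.1) it maps $M_\chi$ into $M_{\chi^{1/q}}$. It follows that $M_\chi\ne0$ implies $M_{\chi^q}\ne0$.

Fix $\chi$ with $M_\chi\ne0$. Applying $(*)$ with $N=|G|$, we get $M_{\chi^{1-e}}\ne0$. Choose nonzero $u\in M_\chi$ and $v\in M_{\chi^{1-e}}$. Then $u^{e-1}v$ is a nonzero element of $F$, so
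$$\operatorname{Tr}_{F'/F}(u^{e-1}v)=|G|\,u^{e-1}v\ne0.$$

On the other hand, $u^{e-1}v$ is a $k$-linear combination of products of $e$ conjugates of $\varphi$. Hence one of these products has nonzero trace. By (2.2.1–2), that trace lies in $A_{e\delta}\cap F$. ∎

## 4. Proof of the main results

**4.1. Proof of (1.1).**

A step of type (1.1.3) is the composite of a pro-$p$ step and an abelian step of order prime to $p$. After refining the tower, we may therefore assume that all steps of type (1.1.3) are pro-$S$, for a single nonempty finite set $S$ with $p\notin S$. Let $e$ be as in (3.3).

Set $d_i=1$, $d_i=[E_i:E_{i-1}]$ or $d_i=e$, according as the $i$-th step is of type (1), (2) or (3). Put $D=d_1\cdots d_n$, and let $b$ bound the ramification indices of $E_0/k(t)$. Neither $D$ nor $b$ depends on $q$. Hence infinitely many $q$ satisfy both $(*)$ and $q-1>bD$. Fix one of them.

Assume that $A_1\cap E_n\ne0$. Descend the tower using (3.1), (3.2) and (3.4). Every index $\delta$ that occurs is at most $D<q$, so these lemmas apply. We obtain $A_D\cap E_0\ne0$.

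A nonzero element of $A_D\cap E_0$ lies in a finite extension of $k(t)$, and this contradicts (2.3). Thus $A_1\cap E_n=0$, and we conclude by (2.2.4). ∎

**4.2. Proof of (1.3).**

As in the proof of (1.2), we may assume that the ground field $k$ is algebraically closed. This replaces the Galois group by a closed subgroup, which still has a normal Sylow pro-$p$ subgroup.

Choose a separating transcendence basis $s,t,u_3,\dots,u_r$ of $K/k$. Set
$$k'=k(s,u_3,\dots,u_r),\qquad K_0=k'(t),$$
and fix a power $q>[K:K_0]$ of $p$. Let $W\subset\mathbb A^3$ be given by
$$x=sx^q+y^q,\qquad y=tx^q+z^q.$$
This is a subgroup of $\mathbb G_a^3$. The Jacobian matrix with respect to $x,y$ is the identity, so $W$ is a smooth curve. It suffices to prove that $W(E)=0$.

Let $L\subset E$ be the fixed field of the normal Sylow subgroup. The group $W(E)$ is killed by $p$, and its elements have finite Galois orbits. By the fixed point argument of (3.1), it is enough to show that $W(L)=0$.

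So let $(x,y,z)\in W(L')$, where $L'/K$ is finite and Galois of degree prime to $p$. We view $L'$ as a function field in one variable over $k'$. Let $w$ be a place of $L'/k'$, and let $\kappa/\kappa_0$ be the residue extension of $L'/K_0$ at $w$. The residue degrees of $L'/K$ are prime to $p$, so
$$[\kappa:\kappa_0]_{\rm insep}\le[K:K_0]<q.\tag{4.2.1}$$

We claim that $w(x)\ge0$. Suppose not. The first equation gives $(y/x)^q=x^{1-q}-s$. Thus $w(y)=w(x)$, and $s$ is a $q$-th power in $\kappa$. There are two cases.

If $w(t)<0$, then $\kappa_0=k'$, and $s$ is not a $p$-th power in $k'$. So $\kappa$ contains a purely inseparable extension of $\kappa_0$ of degree $q$. This contradicts (4.2.1).

If $w(t)\ge0$, the second equation gives $(z/x)^q=y/x^q-t$, where $w(y/x^q)>0$. So the residue $\bar t$ is also a $q$-th power in $\kappa$. Now $\kappa_0=k'(\bar t)$ has transcendence degree $r-1$ over $k$. Hence $\Omega^1_{\kappa_0/k}$ has dimension $r-1$. It is spanned by $ds$, $d\bar t$ and the $r-2$ forms $du_i$, so $ds$ and $d\bar t$ are not both zero. Therefore one of $s,\bar t$ is not a $p$-th power in $\kappa_0$, and this again contradicts (4.2.1).

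Thus $x$ has no poles, so it is algebraic over $k'$. By the first equation, so is $y$. If $x\ne0$, then
$$t=(y-z^q)/x^q$$
is a $q$-th power in $L'\overline{k'}$. This is impossible, since $L'\overline{k'}$ is separable over $\overline{k'}(t)$. Hence $x=0$, and then $y=z=0$. ∎

**Example 4.3.** The exponent $q$ in (1.1) has to depend on the tower. Let $F=k(\theta)$ with $\theta^{q-1}=t$. This is a cyclic extension of $k(t)$ of degree $q-1$. The substitution $x=\xi/\theta$ turns $U_q$ into
$$\xi-\xi^q=\theta y^q.$$
In particular $1/\theta\in A_1\cap F$, so the inequality in (2.3) is sharp.

For every $y\in F$, this equation is solvable in an elementary abelian $p$-extension of $F$. Hence each $U_q$ has infinitely many points over the maximal metabelian extension of $k(t)$. These curves therefore cannot be used to remove the restriction on the primes in (1.1.3).
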